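\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\R\PP}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\EEE}{{\mathcal E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Components of non-primitive patchworks]{Components of non-primitive
patchworks and real hypersurfaces which are not $T$-hypersurfaces}
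\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that combinatorial patchworking misses topological types of
non-singular real surfaces in $\RP^3$ and of non-singular real threefolds in
$\RP^4$, in every sufficiently large degree. These are the two cases in ambient
dimension at least three which were left open by the work of Itenberg, Shustin
and Bihan.

We first prove that a surface patchworked from an arbitrary lattice triangulation
has at most twice as many connected components as its Newton polytope has lattice
points. The factor two is optimal. In degree $d$ this gives $d^3/3+O(d^2)$
components, in place of the previous bound $16d^3/39+O(d^2)$. We then obtain the
bound $d^4/4+O(d^3)$ in $\RP^4$. Both bounds hold without any convexity
assumption, and both are exceeded by algebraic hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

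Viro's combinatorial patchworking turns a lattice triangulation of the simplex
\[
  d\Delta_n=\Conv(0,de_1,\dots,de_n)\subset\R^n,
\]
together with a sign at each vertex, into a piecewise linear hypersurface of
$\RP^n$. The result is called a \emph{$T$-hypersurface} of degree $d$. If the
triangulation is convex, it is homeomorphic to the real part of a non-singular
real algebraic hypersurface of degree $d$ \cite{Viro}. Many extremal examples
related to Hilbert's sixteenth problem were found in this way, see for instance
\cite{IV,Itenberg}. This raises the question of whether the construction is
universal. Is the real part of every non-singular hypersurface homeomorphic to a
$T$-hypersurface of the same degree?

To give a negative answer, one needs restrictions which hold for \emph{all}
lattice triangulations, including those with simplices of large volume and with
unused lattice points. Such restrictions were obtained by Itenberg and Shustin
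\cite{IS}. Bihan compared them with a construction of his own and gave a negative
answer for $n\geq5$ and large $d$ \cite{BihanHyp}. For $n=3$ and $n=4$, the
restrictions were too weak to conclude. For surfaces, the bound of \cite{IS} on
the number of connected components is
\begin{equation}\label{eq:IS}
  b_0\leq \tfrac{16}{39}\,d^3+O(d^2),
\end{equation}
whereas the constructions of Bihan and Brugall\'e give $\frac38d^3+o(d^3)$
components \cite{BihanHyp,Brugalle}. The goal of this paper is to settle these two
remaining cases.

We write $\ell(\Delta)$ for the number of lattice points in a lattice polytope
$\Delta$. The patchwork of a triangulation of $\Delta$ with a sign distribution is
recalled in Definition~\ref{def:patchwork}. No triangulation in this paper is
assumed to be primitive or convex. Our first result concerns surfaces.

\begin{thm}\label{thm:surfaces}
Let $\Delta\subset\R^3$ be a three-dimensional lattice polytope. The patchwork of
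any lattice triangulation of $\Delta$, with any sign distribution, has at most
$2\ell(\Delta)$ connected components. In particular, a $T$-surface
$\widetilde\Gamma\subset\RP^3$ of degree $d$ satisfies
\[
  b_0(\widetilde\Gamma)\leq2\binom{d+3}{3}=\frac{d^3}{3}+O(d^2).
\]
\end{thm}

The factor $2$ in the first statement cannot be lowered, see
Example~\ref{ex:sharp}. We do not know if the coefficient $\frac13$ is optimal for
the polytopes $d\Delta_3$. The second result is the counterpart for threefolds.

\begin{thm}\label{thm:threefolds}
A $T$-hypersurface $\widetilde\Gamma\subset\RP^4$ of degree $d$ satisfies
\[
  b_0(\widetilde\Gamma)\leq4\binom{d+4}{4}+\frac{d^4}{12}+20d^3
  =\frac{d^4}{4}+O(d^3).
\]
\end{thm}

Let us sketch the argument. We insert the vertices of the triangulation one at a
time, so that each new vertex $v$ completes a simplex. A component can be created
only in those orthants in which $v$ differs in sign from all other vertices of
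this simplex. There are at most $2^{n-2}$ such orthants, unless the simplex has an
edge whose endpoints agree modulo $2$. The midpoint of such an edge is a lattice
point which is not a vertex. If the edge contains $v$, we charge the excess to its
midpoint. This leaves a single configuration, which we call a \emph{cap}. In a
cap, all vertices other than $v$ have the same parity and the same sign.

The difficulty is that one edge can belong to many caps. We deal with it by
choosing the order of insertion adaptively, and using a cap only when nothing else
is available. At such a moment, the part of the triangulation built so far is
enclosed by faces of constant parity and sign. The number of caps used is
therefore less than the number of \emph{chambers} into which these faces cut the
polytope, see Proposition~\ref{prop:main}. In dimension three we bound the number
of chambers by a number of midpoints which have not been charged yet. In dimension
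four we bound it using volumes.

Comparing the two theorems with the algebraic constructions of
\cite{BihanHyp,Brugalle} answers the question above.

\begin{thm}\label{thm:nonuniversal}
Let $n\geq3$. For every sufficiently large $d$ there is a non-singular real
hypersurface $X\subset\PP^n$ of degree $d$ such that $\R X$ has more connected
components than any $T$-hypersurface of degree $d$ in $\RP^n$. In particular,
$\R X$ is not homeomorphic to a $T$-hypersurface of degree $d$.
\end{thm}

For $n\geq5$ and convex triangulations this is Bihan's theorem \cite{BihanHyp}.
We include these dimensions since the same proof covers them, for non-convex
triangulations as well. We do not treat plane curves, for which we refer to
\cite{Limits}.

The work closest to ours is \cite{IS}. There, the real critical points of a
patchworking polynomial are matched with symmetric copies of simplices, and the
bounds follow from Morse theory. Our local count in Section~\ref{sec:local} is a
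combinatorial version of their count of extrema. The improvement comes from
replacing the order given by a Morse function with one adapted to the parities and
signs of the vertices. The paper \cite{IS} also bounds the first Betti number of
$T$-surfaces, and we do not improve that bound. Recently, Demory applied the
method of \cite{IS} to triangulations all of whose vertices are even
\cite{Demory}.

Much more is known for primitive triangulations. In this case the Betti numbers
are bounded by sums of Hodge numbers. This is due to Itenberg for surfaces
\cite{Itenberg} and to Renaudineau and Shaw in any dimension \cite{RS}.
Brugall\'e, L\'opez de Medrano and Rau removed the convexity assumption
\cite{BLR}. We borrow from \cite{RS,BLR} the description of signs by sets of
orthants attached to the edges.

\section{Patchworks of arbitrary lattice triangulations}

\subsection{\texorpdfstring{$T$}{T}-hypersurfaces}

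Throughout, $n\geq3$ and $\Delta\subset\R^n$ is a lattice polytope of dimension
$n$. We set $\Z_2=\Z/2\Z$. Two lattice points are \emph{congruent} if their
difference lies in $2\Z^n$. The volume $\Vol$ is normalised by
$\Vol(\Delta_n)=1$.

We fix a triangulation $\TTT$ of $\Delta$ whose vertex set $V$ is a subset of
$\Delta\cap\Z^n$. We also fix a \emph{sign distribution} $s\colon V\to\Z_2$. For
$\varepsilon\in\Z_2^n$, the sign of $v\in V$ in the orthant $\varepsilon$ is
\[
  s_\varepsilon(v)=s(v)+\langle\varepsilon,v\rangle\in\Z_2 .
\]
Let $f_\varepsilon\colon\Delta\to\R$ be the function which is affine on every
simplex of $\TTT$ and takes the value $(-1)^{s_\varepsilon(v)}$ at each $v\in V$.

\begin{definition}\label{def:patchwork}
The \emph{patchwork} of $(\TTT,s)$ is the disjoint union
\[
  \Gamma=\bigsqcup_{\varepsilon\in\Z_2^n}\Gamma_\varepsilon,
  \qquad \Gamma_\varepsilon=f_\varepsilon^{-1}(0).
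\]
\end{definition}

Inside a simplex, $\Gamma_\varepsilon$ is the convex hull of the midpoints of the
edges whose endpoints have different signs. When $\Delta=d\Delta_n$, the $2^n$
mirror images of $\Delta$ in the coordinate hyperplanes form a cross-polytope.
Identifying antipodal points of its boundary gives $\RP^n$. Placing
$\Gamma_\varepsilon$ in the mirror image labelled by $\varepsilon$ defines a
continuous map $\Gamma\to\RP^n$. Its image $\widetilde\Gamma$ is the
\emph{$T$-hypersurface} of degree $d$ associated to $(\TTT,s)$. Hence
\begin{equation}\label{eq:glue}
  b_0(\widetilde\Gamma)\leq b_0(\Gamma),
\end{equation}
and from now on we only work with $\Gamma$.

\subsection{Full and void edges}

To an edge $uv$ of $\TTT$ we attach the set of orthants in which it is cut by the
patchwork,
\[
  \EEE(uv)=\{\varepsilon : s_\varepsilon(u)\neq s_\varepsilon(v)\}
  =\{\varepsilon : \langle\varepsilon,u-v\rangle=1+s(u)+s(v)\}\subset\Z_2^n.
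\]
If $u$ and $v$ are not congruent, this is an affine hyperplane. In a primitive
triangulation all edges are of this kind, and $\EEE$ is the real phase structure
of \cite{RS,BLR}. In general there are two more kinds of edges.

\begin{definition}
An edge $uv$ with congruent endpoints is \emph{full} if $s(u)\neq s(v)$, and
\emph{void} if $s(u)=s(v)$. A simplex of $\TTT$ is \emph{void} if all its vertices
are congruent and have the same value of $s$. The numbers of full and void edges
of $\TTT$ are denoted by $e_{\rm f}$ and $e_{\rm v}$, respectively.
\end{definition}

Thus $\EEE(uv)=\Z_2^n$ for a full edge and $\EEE(uv)=\emptyset$ for a void edge.

\begin{lemma}\label{lem:midpoints}
We have $|V|+e_{\rm f}+e_{\rm v}\leq\ell(\Delta)$.
\end{lemma}

\begin{proof}
The midpoint of a full or void edge is a lattice point. Distinct simplices of
$\TTT$ have disjoint relative interiors, so these midpoints are pairwise distinct
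and do not belong to $V$.
\end{proof}

\subsection{Sign graphs}

For $A\subset V$ and $\varepsilon\in\Z_2^n$, let $G_\varepsilon(A)$ be the graph
with vertex set $A$ whose edges are the edges $uv$ of $\TTT$ with $u,v\in A$ and
$s_\varepsilon(u)=s_\varepsilon(v)$. We set
\[
  c(A)=\sum_{\varepsilon\in\Z_2^n}b_0(G_\varepsilon(A)).
\]

\begin{lemma}\label{lem:graphs}
We have $b_0(\Gamma)=c(V)-2^n$.
\end{lemma}

\begin{proof}
Fix $\varepsilon$ and consider the compact polyhedra
$P_\pm=\{\pm f_\varepsilon\geq0\}$. Their union is $\Delta$ and their intersection
is $\Gamma_\varepsilon$. As $\Delta$ is contractible, the Mayer--Vietoris sequence
gives
\[
  b_0(\Gamma_\varepsilon)=b_0(P_+)+b_0(P_-)-1 .
\]
For each simplex $\sigma$ of $\TTT$, the set $P_+\cap\sigma$ is convex. It is
non-empty if and only if $\sigma$ has a vertex $v$ with $s_\varepsilon(v)=0$. If
two such sets meet, they meet in a common face, and so they share such a vertex.
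The components of $P_+$ are therefore in bijection with the components of
$G_\varepsilon(V)$ on which $s_\varepsilon=0$. The same holds for $P_-$ and
$s_\varepsilon=1$. We obtain $b_0(\Gamma_\varepsilon)=b_0(G_\varepsilon(V))-1$,
and it remains to sum over $\varepsilon$.
\end{proof}

\section{Counting components one vertex at a time}

\subsection{The local count}\label{sec:local}

Let $\sigma$ be an $n$-simplex of $\TTT$, let $v$ be a vertex of $\sigma$, and let
$\tau$ be the facet of $\sigma$ opposite to $v$, with vertices $u_1,\dots,u_n$. We
set
\[
  w(\sigma,v)=\bigl|\EEE(u_1v)\cap\dots\cap\EEE(u_nv)\bigr|,
\]
and we denote by $j(\sigma,v)$ the number of full edges among $u_1v,\dots,u_nv$.

\begin{lemma}\label{lem:step}
Suppose that $A\subset V$ contains $u_1,\dots,u_n$ but not $v$. Then
\[
  c(A\cup\{v\})\leq c(A)+w(\sigma,v).
\]
\end{lemma}

\begin{proof}
Adding one vertex, together with some edges, increases the number of components of
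a graph by at most one. If $\varepsilon\notin\EEE(u_iv)$ for some $i$, then $v$ is
adjacent to $u_i$ in $G_\varepsilon(A\cup\{v\})$, and the number of components
does not increase.
\end{proof}

\begin{definition}
The pair $(\sigma,v)$ is a \emph{cap} if $\tau$ is void and $v$ is not congruent
to the vertices of $\tau$.
\end{definition}

\begin{lemma}\label{lem:local}
If $(\sigma,v)$ is a cap, then $w(\sigma,v)=2^{n-1}$ and $j(\sigma,v)=0$.
Otherwise,
\[
  w(\sigma,v)\leq2^{n-2}\bigl(1+j(\sigma,v)\bigr).
\]
\end{lemma}

\begin{proof}
Write $w=w(\sigma,v)$ and $j=j(\sigma,v)$. For a cap, the sets $\EEE(u_iv)$ are
all equal to one affine hyperplane, which gives the first claim.

Suppose that $(\sigma,v)$ is not a cap. We may assume $w>0$, and we choose
$\varepsilon$ in the intersection of the sets $\EEE(u_iv)$. Then none of the edges
$u_iv$ is void, so $j$ is the number of $u_i$ which are congruent to $v$.
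Moreover, $w=2^{n-r}$, where $r$ is the dimension of the subspace of $\Z_2^n$
spanned by the classes of $u_1-v,\dots,u_n-v$.

If $r\geq2$, then $w\leq2^{n-2}$. If $r=0$, then $j=n\geq3$ and
$w=2^n\leq2^{n-2}(1+j)$. If $r=1$ and $j\geq1$, then
$w=2^{n-1}\leq2^{n-2}(1+j)$. Finally, suppose that $r=1$ and $j=0$. Then all
$u_i-v$ have the same non-zero class in $\Z_2^n$, so the $u_i$ are congruent to
each other and not to $v$. Since $s_\varepsilon(u_i)=1+s_\varepsilon(v)$ for all
$i$, the values $s(u_i)$ coincide as well. Hence $(\sigma,v)$ is a cap, contrary
to our assumption.
\end{proof}

\subsection{Chambers and the order of insertion}

\begin{definition}
Consider the equivalence relation on the $n$-simplices of $\TTT$ generated by
having a common facet which is not void. Its classes are called \emph{chambers}.
A chamber is \emph{capped} if it contains a simplex $\sigma$ such that
$(\sigma,v)$ is a cap for some $v$. We denote by $h$ the number of chambers and by
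$h_{\rm cap}$ the number of capped chambers.
\end{definition}

The next proposition is the main step in the proofs of all three theorems.

\begin{proposition}\label{prop:main}
We have
\[
  b_0(\Gamma)\leq
  2^{n-2}\bigl(|V|+e_{\rm f}+\min\{h-1,\ h_{\rm cap},\ |V|\}\bigr).
\]
\end{proposition}

\begin{proof}
For $A\subset V$, let $K(A)$ be the set of $n$-simplices of $\TTT$ with all
vertices in $A$. We say that a pair $(\sigma,v)$ is \emph{available} for $A$ if
$v\notin A$ and the facet of $\sigma$ opposite to $v$ is also a facet of a simplex
in $K(A)$. Any two $n$-simplices of $\TTT$ are joined by a sequence of
$n$-simplices in which consecutive members share a facet. Hence an available pair
exists whenever $K(A)\neq\emptyset$ and $A\neq V$.

Choose an $n$-simplex $\sigma_0$ and let $A_0$ be its vertex set. Suppose that
$A_{i-1}\neq V$ has been constructed. If there is an available pair for $A_{i-1}$
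which is not a cap, let $(\sigma_i,v_i)$ be such a pair. Otherwise, let
$(\sigma_i,v_i)$ be any available pair, and call the step $i$ \emph{exceptional}.
In both cases set $A_i=A_{i-1}\cup\{v_i\}$. The process reaches $V$ after
$m=|V|-n-1$ steps. Let $k$ be the number of exceptional steps.

We first bound $b_0(\Gamma)$ in terms of $k$. Any two vertices of $\sigma_0$ span
an edge, so each graph $G_\varepsilon(A_0)$ has at most two components, and
$c(A_0)\leq2^{n+1}$. An edge counted by $j(\sigma_i,v_i)$ joins $v_i$ to a vertex
of $A_{i-1}$. No edge is therefore counted twice, and
$\sum_ij(\sigma_i,v_i)\leq e_{\rm f}$. Lemmas~\ref{lem:step} and~\ref{lem:local}
now give
\[
  c(V)\leq2^{n+1}+2^{n-2}(m+e_{\rm f}+k).
\]
Since $2^n\leq2^{n-2}(n+1)$, Lemma~\ref{lem:graphs} yields
\[
  b_0(\Gamma)\leq2^{n-2}(|V|+e_{\rm f}+k).
\]

It remains to bound $k$. Clearly $k\leq|V|$. Let $i$ be an exceptional step. Every
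facet which separates a simplex in $K(A_{i-1})$ from a simplex outside
$K(A_{i-1})$ gives an available pair. This pair is a cap, so the facet is void. It
follows that $K(A_{i-1})$ is a union of chambers. This union contains
$\sigma_0,\dots,\sigma_{i-1}$ and does not contain $\sigma_i$. Thus the chamber of
$\sigma_i$ is capped and is different from the chambers of
$\sigma_0,\dots,\sigma_{i-1}$. The exceptional steps therefore give $k$ distinct
capped chambers, none of which contains $\sigma_0$. This shows that
$k\leq h_{\rm cap}$ and $k\leq h-1$.
\end{proof}

Taking the last term in the minimum and applying Lemma~\ref{lem:midpoints}, we
obtain a coarse bound, which will be sufficient for $n\geq5$.

\begin{corollary}\label{cor:coarse}
We have $b_0(\Gamma)\leq2^{n-1}\ell(\Delta)$.
\end{corollary}

\section{Chambers in dimensions three and four}

\subsection{Patchworked surfaces}

The void edges do not appear in Proposition~\ref{prop:main}. In dimension three
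they account for the chambers. The proof below is a variant of the standard
argument which bounds the number of triangles of a complex in $\R^3$ by twice its
number of edges, cf.\ \cite{DE}.

\begin{proposition}\label{prop:three}
If $n=3$, then $h-1\leq e_{\rm v}$.
\end{proposition}

\begin{proof}
We may assume that $h\geq2$. Add to $\TTT$ the cone over its boundary with a new
apex $\infty$. The result is a triangulation $\SSS$ of the $3$-sphere. We colour
each tetrahedron of $\TTT$ by its chamber. For a triangle
$\tau\subset\partial\Delta$, we give the tetrahedron $\infty*\tau$ the colour of
the unique tetrahedron of $\TTT$ containing $\tau$. Let $W$ be the set of
triangles of $\SSS$ whose two adjacent tetrahedra have different colours. Any two
tetrahedra of the same colour are joined by a sequence of adjacent tetrahedra
which crosses no triangle of $W$. All chains in this proof have coefficients in
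$\Z_2$.

We claim that every edge of a triangle in $W$ is void or contains $\infty$. A
triangle of $W$ which belongs to $\TTT$ is not contained in $\partial\Delta$. It
separates two chambers, so it is void, and so are its edges. Any other triangle of
$W$ has the form $\infty*e$ for an edge $e\subset\partial\Delta$. The tetrahedra
of $\TTT$ containing $e$ form a sequence in which consecutive members share a
triangle containing $e$. The first and last members have different colours,
because $\infty*e\in W$. One of the shared triangles is therefore void, and hence
$e$ is void. This proves the claim.

Let $G$ be the graph formed by the void edges and the edges containing $\infty$.
The latter form a tree, so a $1$-cycle of $G$ is determined by its coefficients on
the void edges. By the claim, the boundary map
\[
  \partial\colon\Z_2^W\to C_1(\SSS;\Z_2)
\]
takes values in the $1$-cycles of $G$. Its rank is thus at most $e_{\rm v}$.

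An element of its kernel is a $2$-cycle of the sphere $\SSS$, so it is the
boundary of a $3$-chain. This chain has equal coefficients on the two sides of any
triangle outside $W$. Hence it is a sum of colour classes. The sum of all $h$
colour classes has zero boundary, so the kernel has dimension at most $h-1$. We
conclude that
\begin{equation}\label{eq:walls}
  |W|\leq e_{\rm v}+h-1 .
\end{equation}

On the other hand, since $h\geq2$, the boundary of each colour class is a non-zero
simplicial $2$-cycle. It therefore consists of at least four triangles, all of
which lie in $W$. Each triangle of $W$ lies in exactly two of these boundaries.
This gives $2|W|\geq4h$, and with \eqref{eq:walls} we get $h+1\leq e_{\rm v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Propositions~\ref{prop:main} and~\ref{prop:three} and Lemma~\ref{lem:midpoints}
give
\[
  b_0(\Gamma)\leq2(|V|+e_{\rm f}+h-1)\leq2(|V|+e_{\rm f}+e_{\rm v})
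  \leq2\ell(\Delta).
\]
The second statement follows from \eqref{eq:glue} and
$\ell(d\Delta_3)=\binom{d+3}{3}$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $B$ be the triangle with vertices $(1,0,0)$, $(-1,2,0)$ and $(-1,-2,0)$. It
contains nine lattice points, and the origin is the only one in its relative
interior. Set $p_i=(0,0,i)$ and $\Delta=\Conv(B,p_{m+1})$. The horizontal slices
of $\Delta$ at positive height project into the relative interior of $B$, so
$\ell(\Delta)=m+10$.

Triangulate $\Delta$ by the joins of the segments $[p_i,p_{i+1}]$,
$0\leq i\leq m$, with the three sides of $B$. This triangulation is convex, since
it arises from a simplex by stellar subdivisions. Let $s$ vanish on the vertices
of $B$, and set $s(p_i)=i \bmod 2$. Fix $1\leq i\leq m$. In the two orthants with
$\varepsilon_1=i+1 \bmod 2$ and $\varepsilon_3=0$, the vertex $p_i$ differs in
sign from its five neighbours. Hence $\Gamma_\varepsilon$ contains a sphere around
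$p_i$, and
\[
  b_0(\Gamma)\geq2m=2\ell(\Delta)-20 .
\]
These spheres avoid $\partial\Delta$, so they remain distinct components after the
orthants are glued together.
\end{example}

\subsection{Patchworked threefolds}

In dimension four we show instead that capped chambers have large volume.

\begin{lemma}\label{lem:volume}
Let $n=4$, and let $Q$ be a capped chamber none of whose simplices has a facet in
$\partial\Delta$. Then the total volume $\Vol(Q)$ of its simplices is at least
$48$.
\end{lemma}

\begin{proof}
All facets of a void $4$-simplex are void, so such a simplex forms a chamber by
itself. The simplex of a cap is not void. Hence $Q$ contains no void $4$-simplex.
Two distinct facets of a $4$-simplex have a common vertex and together contain all
five vertices. It follows that each simplex of $Q$ has at most one void facet.

Orient the simplices of $Q$ by $\R^4$, and let $z$ be the boundary of their sum,
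with integer coefficients. This is a non-zero simplicial $3$-cycle, so it involves
at least five tetrahedra. Each of them separates $Q$ from another chamber and is
therefore void. By the previous paragraph, they are facets of distinct simplices
of $Q$. A $4$-simplex with a void facet has a vertex at which three of the four
edge vectors lie in $2\Z^4$, so its volume is a positive multiple of $8$. This
shows that $\Vol(Q)\geq40$.

To finish, we show that $\Vol(Q)$ is divisible by $16$. For a point $p\in\R^4$,
set
\[
  D_p[u_0,\dots,u_3]=\det(u_0-p,\dots,u_3-p),
\]
and extend $D_p$ linearly to $3$-chains. The value of $D_p$ on the boundary of an
oriented $4$-simplex is the signed volume of that simplex. Since every $3$-cycle
is the boundary of a cone, the value of $D_p$ on a cycle does not depend on $p$.
We also have $D_p(z)=\Vol(Q)$.

Write $z=\sum_\alpha z_\alpha$, where $\alpha$ runs through $\Z^4/2\Z^4$ and
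$z_\alpha$ collects the tetrahedra with vertices in the class $\alpha$. The chains
$z_\alpha$ have disjoint vertex sets, so each of them is a cycle. We may thus
compute $D_p(z_\alpha)$ using a point $p\in\alpha$. Then all four columns of each
determinant lie in $2\Z^4$, so $D_p(z_\alpha)$ is divisible by $16$. The same
holds for the sum $\Vol(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Each of the five facets of $d\Delta_4$ has normalised volume $d^3$, so at most
$5d^3$ tetrahedra of $\TTT$ lie in the boundary. Hence at most $5d^3$ chambers
contain a simplex with a facet in the boundary. Lemma~\ref{lem:volume} applies to
all other capped chambers. Since $\Vol(d\Delta_4)=d^4$, we obtain
\[
  h_{\rm cap}\leq\frac{d^4}{48}+5d^3 .
\]
By \eqref{eq:glue}, Proposition~\ref{prop:main} and Lemma~\ref{lem:midpoints},
\[
  b_0(\widetilde\Gamma)\leq4\ell(d\Delta_4)+4h_{\rm cap}
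  \leq4\binom{d+4}{4}+\frac{d^4}{12}+20d^3 .
\]
The leading coefficient is $\frac16+\frac1{12}=\frac14$.
\end{proof}

\section{Comparison to algebraic hypersurfaces}

\subsection{Hypersurfaces with many components}

We recall the constructions that we need. Let $M_n(d)$ be the maximum of
$b_0(\R X)$ over all non-singular real hypersurfaces $X\subset\PP^n$ of degree
$d$. Let $M'_n(k)$ be the corresponding maximum for real double covers of $\PP^n$
branched along a non-singular real hypersurface of degree $2k$.

\begin{thm}[Bihan \cite{BihanHyp}]\label{thm:bihan}
The limits
\[
  \zeta_n=\lim_{d\to\infty}\frac{M_n(d)}{d^n}
  \qquad\text{and}\qquad
  \delta_n=\lim_{k\to\infty}\frac{M'_n(k)}{k^n}
\]
exist in every dimension. Moreover, setting
$S_n=\sum_{l=1}^{n-1}\zeta_l\,\delta_{n-l}$, one has
\[
  \zeta_n\geq\frac{S_n}{2^n-2}
  \qquad\text{and}\qquad
  \delta_n\geq S_n+\zeta_n .
\]
\end{thm}

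We have $\zeta_1=\delta_1=1$, and $\zeta_2=\frac12$ by Harnack's theorem.
Brugall\'e proved that $\delta_2=\frac74$ \cite{Brugalle}.

\subsection{Combinatorial patchworking is not universal}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniversal}]
By Theorems~\ref{thm:surfaces} and~\ref{thm:threefolds} and
Corollary~\ref{cor:coarse}, a $T$-hypersurface of degree $d$ in $\RP^n$ has at
most $t_nd^n+O(d^{n-1})$ components, where
\[
  t_3=\frac13,\qquad t_4=\frac14,\qquad
  t_n=\frac{2^{n-1}}{n!}\quad\text{for }n\geq5,
\]
and the implied constant depends only on $n$. Since $M_n(d)/d^n$ converges to
$\zeta_n$, it is enough to show that $\zeta_n>t_n$. We apply
Theorem~\ref{thm:bihan} repeatedly.

For $n=3$ we have $S_3=\frac74+\frac12=\frac94$. Thus
$\zeta_3\geq\frac38>\frac13$ and $\delta_3\geq\frac{21}{8}$.

For $n=4$ we have $S_4\geq\frac{21}{8}+\frac78+\frac38=\frac{31}{8}$. Thus
$\zeta_4\geq\frac{31}{112}>\frac14$.

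For $n=5$ we have
$S_5\geq\delta_4+\frac12\delta_3\geq\frac{31}{8}+\frac{21}{16}>5$. In addition,
$S_{n+1}\geq\delta_n\geq S_n$ for all $n$. Hence $\zeta_n>5\cdot2^{-n}$ for all
$n\geq5$. This exceeds $t_n$, because the inequality $5\cdot n!>2^{2n-1}$ holds
for $n=5$ and then, by induction, for all larger $n$.
\end{proof}

\begin{remark}
For $n=3$, the earlier estimate $\zeta_3\geq\frac{13}{36}$ from \cite{BihanSurf}
is already sufficient for the proof. The estimate $\zeta_3\geq\frac38$ gives a
larger gap. Since $(9/8)^{1/3}>1.04$, for all large $d$ there is a non-singular
real surface of degree $d$ whose real part is not homeomorphic to any $T$-surface
of degree at most $1.04\,d$.
\end{remark}

\end{document}
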